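\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tX}{\widetilde X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\mult}{\operatorname{mult}}

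\title[Multiplicity by regluing]{The multiplicity of a generic surface singularity:\\ a short proof by regluing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{normal surface singularity, generic analytic structure, multiplicity, base point, natural line bundle}
\subjclass[2020]{Primary 32S25; Secondary 32S05, 32S30, 14B05}

\begin{document}

\begin{abstract}
Nagy and N\'emethi computed, from the resolution graph, the base points of the maximal ideal and the multiplicity of a generic normal surface singularity with rational homology sphere link. We give a short proof of their theorem, which works for any link. It consists of cutting a bidisc out of the resolution and gluing it back by a map obtained from the implicit function theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multiplicity and topology}
Let $(X,o)$ be a complex normal surface singularity and $\tX\to X$ a good resolution, with exceptional curve $E=\bigcup_{v\in\cV}E_v$ and dual graph $\Gamma$. In general $\Gamma$ does not determine $\mult(X,o)$. It does so within several families: rational singularities \cite{Artin}, minimally elliptic ones \cite{La77}, Gorenstein elliptic ones with rational homology sphere link \cite{Ne99}, and splice quotients \cite{Ne12}.

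By a theorem of Wagreich \cite{Wa}, the multiplicity is $-Z_{max}^2$, where $Z_{max}$ is the maximal ideal cycle, provided that $\cO_{\tX}(-Z_{max})$ has no base points. So one has to find $Z_{max}$, the base points, and the base ideal at each of them.

\subsection{}
Nagy and N\'emethi did this for the generic analytic structure on $\Gamma$, assuming that the link is a rational homology sphere. They found $Z_{max}$ in \cite{NNII} and the base points in \cite{NN}. We prove the same statement without the assumption on the link. Below, $L$ is the lattice of integral cycles and $\chi$ is the Riemann--Roch function. `Generic' means that the conclusion holds outside a nowhere dense closed analytic subset of the base of Laufer's complete deformation; see Section \ref{s:gen}.

\begin{theorem}\label{th:intro}
Let $\tX$ be generic. Then $Z_{max}$ is the largest cycle at which $\chi|_{L_{>0}}$ attains its minimum. Let $\cV^*$ be the set of vertices $v$ such that
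$$(Z_{max},E_v)<0\qquad\text{and}\qquad \min_{l\in L,\ l\geq E_v}\chi(Z_{max}+l)=\chi(Z_{max})+1.$$
For $v\in\cV^*$ let $t(v)$ be the largest $E_v$--coefficient of a cycle $l$ realizing this minimum.

The base points of $\cO_{\tX}(-Z_{max})$ are smooth points of $E$. There are none on $E_v$ if $v\notin\cV^*$. If $v\in\cV^*$, there are exactly $-(Z_{max},E_v)$ on $E_v$, and at each of them the base ideal is $(x^{t(v)},y)$ in suitable coordinates with $E=\{x=0\}$. Consequently,
$$\mult(X,o)=-Z_{max}^2-\sum_{v\in\cV^*}t(v)\,(Z_{max},E_v).$$
\end{theorem}

We also prove the more general versions given in \cite{NN}, for all natural line bundles (Theorem \ref{th:main}) and for their restrictions to subgraphs (Section \ref{s:restr}).

\subsection{}
The proof in \cite{NN} rests on the theory of Abel maps \cite{NNI}, on its relative version \cite{Na19}, and on the cohomological results of \cite{NNII}. It locates the base points by an induction on the geometric genus. To find their ideals it studies the poles and zeros of $2$--forms through several sequences of blow ups. Nagy \cite{Na21} extended part of the result to relatively generic structures by similar methods.

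Here these tools are replaced by one construction. Cut $\tX$ along a small circle in $E$ around a point $p$, and perturb a given section on the inner piece only. The implicit function theorem provides a new gluing map for which the two halves of the section match again. Since a surface has two coordinates, this can be done for two sections at once, provided that their logarithmic Jacobian does not vanish on the circle. A base point which is forbidden by the theorem can be removed or split in this way, so it does not occur generically. The derivative of the same construction gives the vanishing theorem of \cite{NNII} that is needed to express the answer through $\chi$. Besides standard complex analytic geometry, we use only Laufer's complete deformations, Grauert--Riemenschneider vanishing and Wagreich's theorem.

\subsection{}
Two ideas are taken from \cite{NN}: the reduction of the formula for $t(v)$ to the fact that two particular line bundles have no common base point, and the plan of separating such base points by a deformation. Changing gluing maps is a classical method, used for resolutions in \cite{La73}, and in \cite{NNII,NN} to move a $(-1)$--curve. Our version is a two--dimensional analogue of the Schiffer variation of a Riemann surface \cite{SS}. The computation in \ref{ss:van} is an instance of the usual obstruction to deforming a section \cite[\S3.3]{Se}. The new step is to prescribe the deformed sections first and then solve for the gluing map.

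\subsection{}
Section \ref{s:prel} fixes notation. Section \ref{s:gen} defines genericity and states the general theorem. The regluing is constructed in Section \ref{s:glue}, and applied to cohomology in Section \ref{s:coh} and to base points in Section \ref{s:proof}. Section \ref{s:ex} gives examples, and Section \ref{s:restr} treats restricted natural line bundles.

\section{Preliminaries}\label{s:prel}

\subsection{The resolution and its topological invariants}
We regard $\tX$ as a germ along $E$. The curves $E_v$ are smooth and meet with normal crossings; the singular points of $E$ are called \emph{nodes}. The lattice $L=\bigoplus_v\Z E_v$ is negative definite, and $L'\subset L\otimes\Q$ is its dual. We write $l'=\sum_v l'_vE_v$ and order cycles coefficientwise. Define $Z_K\in L'$ by $(Z_K,E_v)=E_v^2+2-2g(E_v)$, and put $\chi(l')=-(l',l'-Z_K)/2$. All coefficients of a non--zero element of
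$$\cS'=\{l'\in L' : (l',E_v)\leq0\text{ for all }v\}$$
are positive.

By a \emph{class} we mean an element of $L'$ if the link is a rational homology sphere, and an element of $L$ otherwise. The letter $l$ always denotes an element of $L$.

\subsection{Natural line bundles}\label{ss:nat}
If the link is a rational homology sphere, then $E$ is simply connected and $H^2(E,\Z)=L'$. By the Kummer sequence, on a complex space homotopy equivalent to $E$, a line bundle whose Chern class is divisible by $N$ has a unique $N$-th root. The \emph{natural line bundle} $\cO_{\tX}(-l')$ is the $N$-th root of $\cO_{\tX}(-Nl')$, where $N>0$ and $Nl'\in L$; cf.\ \cite[\S3.4]{NNII}. For other links we take $N=1$. We abbreviate $H^i(\tX,\cO_{\tX}(-l'))$ to $H^i(-l')$, and its dimension to $h^i(-l')$.

Near a point of $E$ we always use coordinates in which $E$ is $\{x=0\}$ or $\{xy=0\}$. Let $a$ and $b$ be the coefficients of $l'$ along $\{x=0\}$ and $\{y=0\}$, with $b=0$ at a smooth point. Then $\cO_{\tX}(-l')$ has a local generator whose $N$-th power is $x^{Na}y^{Nb}$. We denote it by $x^ay^b$. Thus a section is locally $x^ay^bh(x,y)$ with $h$ holomorphic.

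For $l\geq0$, the cohomology sequence of $\cO_{\tX}(-l'-l)\subset\cO_{\tX}(-l')$ and Riemann--Roch give
\begin{equation}\label{eq:RR}
\chi(l'+l)-\chi(l')+h^1(-l')=\dim\frac{H^0(-l')}{H^0(-l'-l)}+h^1(-l'-l).
\end{equation}
The Grauert--Riemenschneider theorem, in the form of \cite[Theorem 3.2]{La72}, says that $H^1(-l')=0$ if $l'\in Z_K+\cS'$. Hence, given finitely many classes $l'$, there is an integral cycle $Z\geq E$, depending only on them and on $\Gamma$, with $H^1(-l'-Z)=0$. For such a cycle,
\begin{equation}\label{eq:Z}
H^0(-l')\to H^0(\cO_Z(-l'))\ \text{ is onto,}\qquad H^1(-l')=H^1(\cO_Z(-l')).
\end{equation}

\subsection{Fixed components and base points}\label{ss:base}
Let $V_v(l')=H^0(-l')/H^0(-l'-E_v)$ be the space of restrictions of global sections to $E_v$. Its elements are sections of a line bundle of degree $-(l',E_v)$. Let $\cS'_{an}\subset\cS'$ be the set of classes with $V_v(l')\neq0$ for all $v$. For such a class a general section has \emph{no fixed components}, that is, it vanishes identically on no $E_v$. A \emph{base point of $l'$} is a point of $E$ at which all sections of $\cO_{\tX}(-l')$ vanish. The \emph{base ideal} is generated by the local expressions $h$ of these sections. A base point has \emph{type $A_t$} if, in suitable coordinates, $E=\{x=0\}$ and the base ideal is $(x^t,y)$.

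For any class $k'$, let $s(k')\in\cS'_{an}$ be the sum of $k'$ and the fixed cycle of $\cO_{\tX}(-k')$. Thus, for $l\geq0$,
\begin{equation}\label{eq:s}
H^0(-k'-l)=H^0(-k')\iff k'+l\leq s(k').
\end{equation}
If $k''\in k'+L_{\geq0}$ has all $(k'',E_v)$ sufficiently negative, then by the vanishing theorem $k''\in\cS'_{an}$ for every analytic structure, and so $s(k')\leq k''$. Hence $s(k')$ has only finitely many possible values for given $\Gamma$ and $k'$.

\subsection{The multiplicity}
For every $v$ we have $H^0(-E_v)=\m_{X,o}$, so the maximal ideal cycle is $Z_{max}=s(E_v)$. If all its base points $p$ have types $A_{t(p)}$, then
\begin{equation}\label{eq:mult}
\mult(X,o)=-Z_{max}^2+\sum_pt(p).
\end{equation}
Without base points this is Wagreich's theorem \cite{Wa}. The general case follows by blowing up. Indeed, the ideal $(x^t,y)$ becomes $x\cdot(x^{t-1},y/x)$ in one chart and $(y)$ in the other, so both $Z_{max}^2$ and $\sum_pt(p)$ decrease by one.

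\section{Generic analytic structures}\label{s:gen}

\subsection{The definition}
A \emph{deformation} of $\tX$ is a three--dimensional manifold germ along $E$, with a submersion $\lambda$ to $(\C,0)$ whose central fibre is $\tX$, and with smooth divisors $\cE_v$ which cut $\tX$ transversally in the curves $E_v$. Its fibres $\tX_\lambda$ are resolutions with graph $\Gamma$.

\begin{definition}\label{def:gen}
Let $F$ be a finite set of classes. We call $\tX$ \emph{$F$--generic} if every deformation has the following properties for small $\lambda$.
\begin{itemize}
\item[(G1)] For $l'\in F$ and $v\in\cV$, the numbers $h^1(-l')$ and $h^1(-l'-E_v)$ on $\tX_\lambda$ do not depend on $\lambda$.
\item[(G2)] Let $p$ be a common base point on $\tX$ of $l'_1,l'_2\in F\cap\cS'_{an}$, where $l'_1=l'_2$ is allowed. Then on $\tX_\lambda$ these classes have exactly one common base point near $p$, and it is a node if $p$ is a node.
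\end{itemize}
\end{definition}

\begin{remark}
In \cite{NN} a structure is generic if it avoids a discriminant in the base of Laufer's complete deformation. The discriminants named there are the jump loci of $h^1$, which correspond to (G1). The proofs there also use that a generic structure shares the properties under study with its small perturbations; see \cite[5.1.1 and 7.3]{NN}. Condition (G2) states the part of this stability that we need. We now check that both conditions hold outside an analytic discriminant.
\end{remark}

\subsection{The discriminant}
We recall Laufer's results \cite[Theorem 6.20]{La71}, \cite[\S\S2--3]{La73}; they are summarized in \cite[\S3.2]{NNII}. Let $W$ be a cycle with sufficiently large coefficients on any resolution with graph $\Gamma$, viewed as a non--reduced curve. There is a proper, locally trivial deformation $\cW\to Q$ of $W$ over a ball which is \emph{complete} at every $q\in Q$. This means that every locally trivial deformation of the fibre $W_q$ over a manifold germ is induced by a map to $(Q,q)$. Each $W_q$ is the cycle $W$ of a resolution $\tX_q$ with graph $\Gamma$, and it determines the germ $\tX_q$.

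\begin{proposition}\label{prop:gen}
Let $F$ be finite, and let $W$ be sufficiently large in terms of $\Gamma$ and $F$. There is a nowhere dense closed analytic subset $\Delta\subset Q$ such that $\tX_q$ is $F$--generic for all $q\notin\Delta$.
\end{proposition}

\begin{proof}
Let $F'$ consist of the classes $l'$ and $l'+E_v$ with $l'\in F$, $v\in\cV$. Choose $Z$ as in \eqref{eq:Z} for $F'$, and let $W\geq Z+E$. Let $\cI_v\subset\cO_{\cW}$ be the ideal of the reduced component corresponding to $v$. The ideal $\cI=\prod_v\cI_v^{Z_v}$ defines a locally trivial subfamily $\pi:\cZ\to Q$. The sheaf $\cI_v/\cI_v\cI$ is invertible on $\cZ$ and restricts to $\cO_{Z_q}(-E_v)$. Taking tensor products and roots as in \ref{ss:nat}, we get line bundles $\cL_{l'}$ on $\cZ$ which restrict to $\cO_{Z_q}(-l')$.

By Grauert's semicontinuity and base change theorems \cite[Ch.~III]{BS}, there is a nowhere dense closed analytic subset $\Delta_1\subset Q$ outside which, for all $l'\in F'$, the numbers $h^i(\cO_{Z_q}(-l'))$ are constant and $\pi_*\cL_{l'}$ commutes with base change. Let $\cB(l')$ be the support of the cokernel of $\pi^*\pi_*\cL_{l'}\to\cL_{l'}$. By \eqref{eq:Z}, its fibre over $q\notin\Delta_1$ is the set of points of the exceptional curve at which all sections of $\cO_{\tX_q}(-l')$ vanish.

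For $l'_1,l'_2\in F$ consider the reduced space $\cB=\cB(l'_1)\cap\cB(l'_2)$, which is proper over $Q$. If $\dim\cB>\dim Q$, then some $E_v$ is a fixed component for all $q\notin\Delta_1$, and (G2) does not concern this pair. Otherwise, by the theorems of Remmert and Sard, $\cB\to Q$ is a finite unramified covering, possibly empty, outside a nowhere dense closed analytic subset of $Q$. Moreover, each node defines a section of $\pi$, and this section lies in $\cB$ either everywhere or over a nowhere dense closed analytic subset. Let $\Delta$ be the union of $\Delta_1$ and these finitely many nowhere dense subsets.

Given a deformation of $\tX_q$ with $q\notin\Delta$, the divisor $\sum_vW_v\cE_v$ is a locally trivial deformation of $W_q$. It is therefore induced by a map $(\C,0)\to(Q\setminus\Delta,q)$. Now (G1) and (G2) follow from \eqref{eq:Z} and the choice of $\Delta$.
\end{proof}

\subsection{The structure of base points}
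For a class $l'$ and a vertex $v$, consider the condition
\begin{equation*}
\min_{l\geq E_v}\chi(l'+l)=\chi(l')+1.\tag{$*_v$}
\end{equation*}
For rational homology sphere links the next statement is \cite[Theorem 3.3.1]{NN}.

\begin{theorem}\label{th:main}
Let $l'\in\cS'_{an}\setminus\{0\}$. Assume that $\tX$ is $F$--generic, where $F$ contains $l'$ and the classes $s(l'+E_v)$, $v\in\cV$.
\begin{enumerate}
\item No base point of $l'$ is a node.
\item If $E_v$ contains a base point of $l'$, then $(l',E_v)<0$ and $(*_v)$ holds.
\item If $(l',E_v)<0$ and $(*_v)$ holds, then $E_v$ contains exactly $-(l',E_v)$ base points of $l'$.
\item Each of these has type $A_{t(v)}$, where
$$t(v)=\max\{\,l_v : l\geq E_v,\ \chi(l'+l)=\chi(l')+1\,\}.$$
\end{enumerate}
\end{theorem}

By \ref{ss:base}, one finite set $F$, depending only on $\Gamma$ and $l'$, serves for all analytic structures. Since $Z_{max}$ also has finitely many possible values, for $l'=Z_{max}$ we can choose $F$ depending only on $\Gamma$. This is the genericity meant in Theorem \ref{th:intro}.

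\section{Regluing}\label{s:glue}

In this section the analytic structure of $\tX$ is arbitrary.

\subsection{The construction}\label{ss:glue}
Choose finitely many points of $E$, disjoint coordinate neighbourhoods centred at them, and a small $\epsilon>0$. Let $D$ be the union of the sets $E\cap\{|x|,|y|\leq\epsilon\}$, and let $D'$ be the closure of $E\setminus D$. Then $C=D\cap D'$ consists of one circle for each chosen smooth point and two for each chosen node. We write all formulae for a circle $\{x=0,\ |y|=\epsilon\}$. For the second circle at a node, interchange $x$ with $y$ and $a$ with $b$.

For each circle choose functions $u(x,y,\lambda)$ and $w(x,y,\lambda)$, holomorphic near that circle in $\tX\times(\C,0)$, with $u=1$ and $w=y$ for $\lambda=0$. At a node we require $w\equiv y$. Then
$$\psi(x,y,\lambda)=(xu,w,\lambda)$$
is a germ of an automorphism of $\tX\times\C$ along $C\times\{0\}$. It preserves $E\times\C$ and is the identity for $\lambda=0$.

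Call the germs of $\tX\times\C$ along $D\times\{0\}$ and $D'\times\{0\}$ the \emph{inner} and the \emph{outer} piece. Glue them by identifying a point $z$ of the outer piece near $C$ with the point $\psi(z)$ of the inner piece. The result is a deformation of $\tX$, which we call a \emph{regluing}. (A cut--off function extends $\psi$ to a diffeomorphism of the inner piece, so the underlying $C^\infty$ germ is just $\tX\times(\C,0)$.)

Pull back $\cO_{\tX}(-l')$ to both pieces. Identify the generator $x^ay^b$ on the inner piece with $u^a\cdot x^ay^b$ on the outer piece, where $u^a$ is the branch close to $1$. The $N$-th power of this rule is the substitution of $\psi$ into $x^{Na}y^{Nb}$. Hence the glued bundle restricts on $\tX_\lambda$ to an $N$-th root of $\cO_{\tX_\lambda}(-Nl')$, that is, to $\cO_{\tX_\lambda}(-l')$. Sections on the two pieces, with local expressions $h^{in}$ and $h^{out}$, form a global section if and only if
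\begin{equation}\label{eq:match}
u^a\,h^{in}(xu,w,\lambda)=h^{out}(x,y,\lambda)\qquad\text{near each circle.}
\end{equation}

\subsection{Perturbing one or two sections}
We now read \eqref{eq:match} as an equation for $u$ and $w$. For sections $f_i\in H^0(-l'_i)$, $i=1,2$, written as $x^{a_i}h_i$ near a smooth point of $E$, put
$$J(f_1,f_2)=\big(a_1h_1\,\partial_yh_2-a_2h_2\,\partial_yh_1\big)\big|_{x=0}.$$
This function of $y$ is the coefficient of $x^{a_1+a_2-1}dx\wedge dy$ in $df_1\wedge df_2$.

\begin{lemma}\label{lem:glue}
(a) Let $l'\in\cS'_{an}\setminus\{0\}$, let $f\in H^0(-l')$ have no fixed components, and write $f=x^ay^bh$ near a point $p\in E$. There is a regluing at $p$ with a section $f_\lambda$ equal to $f$ on the outer piece and to $x^ay^b(h+\lambda)$ on the inner piece.

(b) Let $p$ be a smooth point of $E$, and suppose that $J(f_1,f_2)\not\equiv0$ near $p$. There is a regluing at $p$ with sections equal to $f_1$ and $f_2$ on the outer piece, and to $x^{a_1}(h_1+\lambda)$ and $x^{a_2}h_2$ on the inner piece.
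\end{lemma}

\begin{proof}
(a) Choose $\epsilon$ so that $h$ has no zero on $C$. Near each circle take $w=y$. Then \eqref{eq:match} reads
$$u^a\big(h(xu,y)+\lambda\big)=h(x,y).$$
For $\lambda=0$ it has the solution $u=1$. At this solution, on the circle, the $u$--derivative of the left side is $a\,h(0,y)$, which is non--zero because $a>0$. The implicit function theorem gives a unique solution $u$ close to $1$ near each point of the circle. By uniqueness these local solutions agree on overlaps.

(b) Choose $\epsilon$ so that $J(f_1,f_2)$ has no zero on $C$. We have to solve
$$u^{a_1}\big(h_1(xu,w)+\lambda\big)=h_1(x,y),\qquad u^{a_2}h_2(xu,w)=h_2(x,y).$$
For $\lambda=0$ there is the solution $(u,w)=(1,y)$. At this solution, on $C$, the Jacobian of the left sides with respect to $(u,w)$ is
$$\det\begin{pmatrix}a_1h_1&\partial_yh_1\\ a_2h_2&\partial_yh_2\end{pmatrix}=J(f_1,f_2)\neq0.$$
We conclude as in (a).
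\end{proof}

\section{Cohomology of natural line bundles}\label{s:coh}

In this section and the next, $\tX$ is $F$--generic. For rational homology sphere links the results of this section are due to Nagy and N\'emethi \cite{NNII}, who proved them with Abel maps.

\subsection{The vanishing theorem}\label{ss:van}
We realize every cohomology class as the obstruction to extending one fixed section to a regluing.

\begin{proposition}\label{prop:van}
If $l'\in F\cap\cS'_{an}$ and $l'\neq0$, then $H^1(-l')=0$.
\end{proposition}

\begin{proof}
Take $f\in H^0(-l')$ without fixed components, and $Z$ as in \eqref{eq:Z}. On each $E_v$ choose a point which is neither a node nor a zero of $f$. There $f=x^ah$ with $a=l'_v>0$ and $h$ a unit. Replacing $x$ by $xh^{1/a}$, we may assume that $f=x^a$. Define $D$, $D'$ and $C$ from these points as in \ref{ss:glue}.

Small neighbourhoods of $D$ and $D'$ in the curve $Z$ have no compact irreducible components, so they are Stein. By Mayer--Vietoris, $H^1(\cO_Z(-l'))$ is the space of sections of $\cO_Z(-l')$ near $C$, modulo differences of sections defined near $D$ and near $D'$. Represent a given element $\xi$ by $ag\cdot x^a$ near each circle, with $g(x,y)$ holomorphic. Reglue with $u=e^{\lambda g}$ and $w=y$.

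By (G1), \eqref{eq:Z} and Riemann--Roch, $h^0(\cO_{Z_\lambda}(-l'))$ is constant. By Grauert's theorem, $f|_Z$ extends to a section over the family $\sum_vZ_v\cE_v$. Its local expressions equal $1$ for $\lambda=0$, and near the circle on $E_v$ they satisfy
$$e^{\lambda ag}\,h^{in}(xe^{\lambda g},y,\lambda)\equiv h^{out}(x,y,\lambda)\pmod{x^{Z_v}}.$$
Differentiating at $\lambda=0$ gives $ag\equiv\partial_\lambda h^{out}-\partial_\lambda h^{in}$. The $\lambda$--derivatives of the extended section on the outer and inner pieces are sections of $\cO_Z(-l')$ near $D'$ and $D$ respectively. Hence $\xi=0$.
\end{proof}

\subsection{Numerical consequences}\label{ss:num}
The vanishing theorem determines all fixed cycles that we need.

\begin{corollary}\label{cor:s}
Let $k'$ be a class with $s(k')\in F\setminus\{0\}$. Then $s(k')$ is the largest element of $k'+L_{\geq0}$ at which $\chi$ attains its minimum on this set.
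\end{corollary}

\begin{proof}
Apply \eqref{eq:RR} to $k'$. The right side is non--negative. It vanishes for $k'+l=s(k')$, by \eqref{eq:s} and Proposition \ref{prop:van}. Whenever it vanishes, $k'+l\leq s(k')$ by \eqref{eq:s}.
\end{proof}

Let $l'$ be as in Theorem \ref{th:main}, fix $v$, and put $l^+=s(l'+E_v)$. Then $H^0(-l'-E_v)=H^0(-l^+)$ and $h^1(-l')=h^1(-l^+)=0$. So \eqref{eq:RR} and Corollary \ref{cor:s} give
$$\dim V_v(l')=\chi(l^+)-\chi(l')=\min_{l\geq E_v}\chi(l'+l)-\chi(l'),$$
and $l^+-l'$ is the largest cycle realizing this minimum. Therefore
\begin{equation}\label{eq:star}
(*_v)\iff\dim V_v(l')=1,\qquad\text{and in this case}\quad t(v)=l^+_v-l'_v.
\end{equation}

\section{Proof of Theorems \ref{th:main} and \ref{th:intro}}\label{s:proof}

\subsection{Base points which survive all regluings}
We compare Lemma \ref{lem:glue} with condition (G2).

\begin{lemma}\label{lem:J}
Let a smooth point $p$ of $E$ be a common base point of $l'_1,l'_2\in F\cap\cS'_{an}$. Then $J(f_1,f_2)\equiv0$ near $p$ for all $f_i\in H^0(-l'_i)$.
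\end{lemma}

\begin{proof}
Otherwise $h_2(0,y)\not\equiv0$, and Lemma \ref{lem:glue}(b) applies. On the exceptional curve near $p$, the second deformed section vanishes only at $y=0$. There the first has the value $h_1(0,0)+\lambda=\lambda$. So for $\lambda\neq0$ there is no common base point near $p$, contrary to (G2).
\end{proof}

\begin{proposition}\label{prop:bp}
Let $p\in E_v$ be a base point of a non--zero class $l'\in F\cap\cS'_{an}$, and let $f\in H^0(-l')$ have no fixed components. Then:
\begin{itemize}
\item[(a)] $p$ is not a node;
\item[(b)] $\dim V_v(l')=1$;
\item[(c)] $f|_{E_v}$ has a simple zero at $p$;
\item[(d)] if $p$ is also a base point of a non--zero class $l''\in F\cap\cS'_{an}$, then $l''_v=l'_v$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $f_\lambda$ be the section given by Lemma \ref{lem:glue}(a). Its local expression near $p$ is $h+\lambda$, and $h(0,0)=0$.

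(a) If $p$ is a node, then for $\lambda\neq0$ the section $f_\lambda$ does not vanish at the node $x=y=0$. This contradicts (G2).

(b) For $f_1,f_2\in H^0(-l')$, the function $J(f_1,f_2)$ is $l'_v$ times the Wronskian of $h_1(0,y)$ and $h_2(0,y)$. It vanishes by Lemma \ref{lem:J}, and $l'_v>0$. So the restrictions of $f_1$ and $f_2$ to $E_v$ are linearly dependent.

(c) Let $k$ be the order of $h(0,y)$ at $0$. For small $\lambda\neq0$, the function $h(0,y)+\lambda$ has $k$ distinct zeros near $0$. By (b), (G1) and \eqref{eq:RR}, the space $V_v(l')$ is one--dimensional on $\tX_\lambda$ too, so it is spanned by the restriction of $f_\lambda$. Hence all $k$ zeros are base points, and $k=1$ by (G2).

(d) Take $f_1=f$, and $f_2\in H^0(-l'')$ without fixed components. By (c), applied to both classes, $h_i(0,y)=c_iy+O(y^2)$ with $c_i\neq0$. Thus
$$J(f_1,f_2)=(l'_v-l''_v)\,c_1c_2\,y+O(y^2),$$
and Lemma \ref{lem:J} gives $l'_v=l''_v$.
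\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Fix $f\in H^0(-l')$ without fixed components. Part (1) is Proposition \ref{prop:bp}(a).

If $E_v$ contains a base point, then $f|_{E_v}$ has a zero, so $(l',E_v)<0$. Condition $(*_v)$ follows from Proposition \ref{prop:bp}(b) and \eqref{eq:star}. This proves (2).

Now assume $(*_v)$, and let $l^+=s(l'+E_v)$. By \eqref{eq:star},
\begin{equation}\label{eq:split}
H^0(-l')=\C f\oplus H^0(-l^+).
\end{equation}
So the base points on $E_v$ are exactly the zeros of $f|_{E_v}$. They are simple by Proposition \ref{prop:bp}(c), hence there are $-(l',E_v)$ of them. This proves (3).

Let $p$ be one of them. As the zero is simple, we can take the local expression of $f$ as the coordinate $y$. Since $l^+_v-l'_v=t(v)$, equation \eqref{eq:split} shows that the base ideal of $l'$ at $p$ is $(y)+x^{t(v)}I^+$, where $I^+$ is the base ideal of $l^+$ at $p$. But $l^+_v>l'_v$, so $p$ is not a base point of $l^+$, by Proposition \ref{prop:bp}(d). Thus $I^+=(1)$, which proves (4).\qed

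\subsection{Proof of Theorem \ref{th:intro}}
We have $Z_{max}=s(E_v)$ for every $v$, and $L_{>0}=\bigcup_v(E_v+L_{\geq0})$. So Corollary \ref{cor:s} gives the description of $Z_{max}$. Theorem \ref{th:main} for $l'=Z_{max}$ describes the base points, and \eqref{eq:mult} gives the multiplicity.\qed

\section{Examples}\label{s:ex}

\subsection{One exceptional curve}
Let $E$ be a smooth curve of genus $g\geq1$ with $E^2=-d$. The link is not a rational homology sphere, so this case is not covered by \cite{NN}.

\begin{example}
We have $\chi((k+1)E)-\chi(kE)=kd+1-g$. Hence the generic structure has $Z_{max}=kE$ with $k=\lceil g/d\rceil$. There are base points exactly when $d$ divides $g$, and then there are $g$ of them, all of type $A_1$. Therefore
$$\mult(X,o)=\begin{cases}k^2d+g&\text{if $d$ divides $g$,}\\ k^2d&\text{otherwise.}\end{cases}$$
For $g=1$ this is $\max\{2,d\}$, the known multiplicity of a simple elliptic singularity \cite{La77}.
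\end{example}

\begin{example}
Let $g=d=2$, and let $\tX$ be the germ along the zero section of the total space of $\cO_E(-2p)$, where $p$ is not a Weierstrass point. All positive powers of the conormal bundle are non--special, and they remain so in any small deformation. Thus $h^1(-kE)=0$ on $\tX_\lambda$ for $k\geq1$, and by \eqref{eq:RR} condition (G1) holds for all classes. However, $Z_{max}=E$ has only the base point $p$: the two base points of the generic structure have collided. So, in the generality of Theorem \ref{th:main}, the discriminant must contain more than the jump loci of $h^1$.
\end{example}

\section{Restricted natural line bundles}\label{s:restr}

\subsection{}
For its induction, \cite{NN} proves a relative form of the theorem \cite[Theorem 3.3.6]{NN}. We did not need it, but the same proof gives it.

Let $\tX_{top}$ be a good resolution with exceptional curve $E_{top}$. Let $\tX$ be its germ along a connected union $E=\bigcup_{v\in\cV}E_v$ of components. For a class $l'$ of $\tX_{top}$, put $\cO_{\tX}(-l')=\cO_{\tX_{top}}(-l')|_{\tX}$. Sections, cohomology, base points, $\cS'_{an}$, $s(\cdot)$ and $L$ refer to $\tX$. Note that $\chi(l'+l)-\chi(l')=\chi(l)-(l',l)$ depends only on $l$ and on the Chern class of the restricted bundle. In Definition \ref{def:gen} use deformations of $\tX_{top}$, and understand nodes and smooth points with respect to $E_{top}$.

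\begin{theorem}
In this setting Proposition \ref{prop:gen} holds for the complete deformation of $\tX_{top}$. Theorem \ref{th:main} and Proposition \ref{prop:bp} hold with `non--zero class' replaced by `class whose $E_v$--coefficient is positive for all $v\in\cV$'.
\end{theorem}

\begin{proof}
In the proof of Proposition \ref{prop:gen}, take $Z$ supported on $E$ and $W\geq Z+E_{top}$, and use the sheaves $\cI_v/\cI_v\cI$ for all components of $E_{top}$. Perform each regluing on $\tX_{top}$. If a chosen node has a branch not contained in $E$, take $\psi$ to be the identity near the circle on that branch. Sections are needed only near $E$, so \eqref{eq:match} imposes no condition there. The hypothesis that a class is non--zero was used only through the positivity of its coefficients along $E$. The remaining arguments are unchanged.
\end{proof}

By parts (1)--(3) and Bertini's theorem on each $E_v$, a general section has only simple zeros on $E$, none of them at a node. Its divisor is therefore smooth and transversal to $E$. This is the remaining assertion of \cite[Theorem 3.3.6]{NN}. The relative form of Proposition \ref{prop:bp}(d) gives \cite[Proposition 8.1.3]{NN}.

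\end{document}
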